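\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\AP}{3\text{-}\mathrm{AP}}
\DeclareMathOperator{\ec}{ec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}

\title{Complete $3$-term arithmetic progression free sets of square root size in all abelian groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complete $3$-AP free set is a subset of an abelian group which is maximal among those without a three term arithmetic progression. We prove that every abelian group $G$ of odd order contains such a set of size at most $C\sqrt{|G|}$, where $C$ is an absolute constant. This is optimal up to the value of $C$, and for $G=\F_q^n$ it answers a question of Csajb\'ok and Nagy. Apart from finitely many groups, the set can even be chosen complete $(2,-1)$-avoiding. We also obtain the order of magnitude in all finite abelian groups of bounded $2$-rank.
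\end{abstract}

\section{Introduction}

The largest size of a set without three term arithmetic progressions has a long history, from the construction of Behrend \cite{Be} in the integers to the bound of Ellenberg and Gijswijt \cite{EG} in vector spaces. Csajb\'ok and Nagy \cite{CN1} asked how small such a set can be if no element can be added to it. We determine the order of magnitude of this minimum in every abelian group of odd order.

All groups are finite and abelian, and $\Z_m$ is the cyclic group of order $m$. A \emph{$3$-AP} consists of three distinct elements $g,g+d,g+2d$. For an integer $\lambda$ we put $\lambda A=\{\lambda a:a\in A\}$, so $2A-B=\{2a-b:a\in A,\ b\in B\}$.

\begin{definition}
A $3$-AP free set $S\subseteq G$ is \textbf{complete $3$-AP free} if no larger subset of $G$ containing $S$ is $3$-AP free. It is \textbf{complete $(2,-1)$-avoiding} if $2S-S=G$. The minimum sizes of such sets are denoted by $a(\AP,G)$ and $a((2,-1),G)$, with the value $\infty$ if there is no such set.
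\end{definition}

The second property implies the first, so $a(\AP,G)\le a((2,-1),G)$. For $|G|$ odd, double counting gives
\begin{equation}\label{lower}
a(\AP,G)>\sqrt{2/3}\cdot\sqrt{|G|},\qquad a((2,-1),G)\ge\sqrt{|G|},
\end{equation}
see \cite[Proposition 2.1]{CN1}. Using a parabola, Csajb\'ok and Nagy proved that $a(\AP,\F_p^{4k-2})\le p^{2k-1}$ when $-2$ is a non-square in $\F_p$. They asked \cite[Problem 5.1]{CN1} whether $a(\AP,\F_q^n)<Cq^{n/2}$ holds with an absolute constant $C$.

Grace and Voloch \cite{GV} gave a positive answer in characteristic $3$. For an arbitrary odd prime $p$, the best bound so far is
\[
a(\AP,\F_p^n)\le C_{p,\varepsilon}\,n^{1+\varepsilon}p^{n/2},
\]
proved by Csajb\'ok and Nagy in \cite{CN2}, where even a bound $C_p\,p^{n/2}$ is left open. The same paper shows that $a(\AP,\Z_m)<2\sqrt m$ for all $m$, and that $a((2,-1),\Z_m)<2\sqrt m$ for $m\ge81$.

We prove the following theorems.

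\begin{theorem}\label{main1}
There is an absolute constant $C$ such that every abelian group $G$ of odd order satisfies
\[
\sqrt{2/3}\cdot\sqrt{|G|}<a(\AP,G)\le C\sqrt{|G|}.
\]
In particular, $a(\AP,\F_q^n)\le Cq^{n/2}$ for every odd prime power $q$ and every $n$.
\end{theorem}

\begin{theorem}\label{main2}
There are absolute constants $C$ and $n_0$ such that every abelian group $G$ of odd order at least $n_0$ satisfies
\[
\sqrt{|G|}\le a((2,-1),G)\le C\sqrt{|G|}.
\]
\end{theorem}

Some exceptions are needed in Theorem \ref{main2}, since $\Z_5$ has no complete $(2,-1)$-avoiding set \cite{CN1}. For groups of arbitrary order we obtain the following.

\begin{theorem}\label{main3}
There is an absolute constant $C$ such that if the abelian group $G$ has exactly $2^r$ solutions of $2x=0$, then
\[
2^{-(r+1)/2}\sqrt{|G|}\le a(\AP,G)\le C^{r+1}\sqrt{|G|}.
\]
\end{theorem}

The upper bound must depend exponentially on $r$, because $\Z_2^r$ contains no $3$-AP at all. Our constants are very large, so for the special groups treated in \cite{CN1,CN2,GV} those papers give better numerical bounds.

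The proof splits off a direct factor of bounded order, which we call a frame. The rest of the group is written as an exact sum of two sets of square root size, each a union of boundedly many $3$-AP free sets. Dilates of these pieces are then placed above suitable points of the frame. A group of large exponent need not have a bounded direct factor, so in that case we first replace a large cyclic factor by a more convenient one of comparable order.

Section 2 collects product constructions and the exact sums. In Section 3 we construct frames. Section 4 treats groups of bounded and of large exponent, and proves the three theorems. The only outside results needed for the upper bounds are Behrend's construction and the prime number theorem.

\section{Preliminary results}

It is convenient to exclude degenerate progressions too, since some auxiliary groups will have even order.

\begin{definition}
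A set $S\subseteq G$ is \textbf{free} if $x+z=2y$ with $x,y,z\in S$ implies $x=y=z$. A free set with $2S-S=G$ is \textbf{endpoint complete}. Let $\ec(G)$ be the minimum size of an endpoint complete set, or $\infty$ if there is none.
\end{definition}

Both properties are invariant under translation. If $|G|$ is odd, then free means $3$-AP free, and $\ec(G)=a((2,-1),G)$.

\subsection{Extensions and change of modulus}

The first lemma is essentially the subgroup construction of \cite[Section 4.5]{CN1}.

\begin{lemma}\label{ext}
Let $M$ be a subgroup of $G$, and let $P\subseteq G/M$ and $Q\subseteq M$ be endpoint complete. Choose any representative $g_c$ of each coset $c\in P$. Then $\bigcup_{c\in P}(g_c+Q)$ is endpoint complete in $G$. In particular, $\ec(G)\le\ec(M)\ec(G/M)$.
\end{lemma}

\begin{proof}
A solution of $x+z=2y$ in the union is constant modulo $M$. Hence it lies in one translate of $Q$, and it is constant. Given $g\in G$, write $g+M=2c-c'$ with $c,c'\in P$. Then $g-2g_c+g_{c'}\in M=2Q-Q$.
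\end{proof}

The next lemma adapts the base $4$ digit sets and the reduction modulo $m$ used in \cite{CN1,CN2}.

\begin{lemma}\label{change}
If $12n\le m\le14n$, then $\ec(\Z_m\times G)\le4\ec(\Z_n\times G)$ for every group $G$.
\end{lemma}

\begin{proof}
The set $R=\{0,1,4,5\}\subset\Z$ is free, and $2R-R$ consists of all integers in $[-5,10]$. Let $S\subseteq\Z_n\times G$ be endpoint complete, with first coordinates represented in $[0,n)$. Put
\[
\widetilde S=\{(s+nr,g):(s,g)\in S,\ r\in R\}\subseteq[0,6n)\times G.
\]
Since $m\ge12n$, a solution of $x+z=2y$ in $\widetilde S$ modulo $m$ is also a solution in $\Z\times G$. Reducing modulo $n$ shows that the three points come from the same element of $S$. As $R$ is free, they are equal.

Now take an integer $x\in[-4n,10n]$ and $g\in G$. Choose $(s,g_1),(s',g_2)\in S$ with $2s-s'\equiv x\pmod n$ and $2g_1-g_2=g$. Then $x=2s-s'+nj$ with $-6<j<11$, so $j\in2R-R$. Thus $(x,g)\in2\widetilde S-\widetilde S$ in $\Z\times G$. Since $m\le14n$, these values of $x$ represent every residue modulo $m$.
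\end{proof}

\begin{definition}
A group is \textbf{$D$-redundant} if it has an endpoint complete set $P$ with the following property: $D$ translates of the set of elements with at least two representations $2p-p'$, $p,p'\in P$, cover the group.
\end{definition}

\begin{lemma}\label{red}
\begin{enumerate}[\rm(1)]
\item For odd $m\ge3$, the group $\Z_m^3$ is $m^3$-redundant.
\item For all sufficiently large $N$, the group $\Z_N$ is $13$-redundant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We start from the elliptic paraboloid, as in \cite{CN2,GV}. Let $p$ be an odd prime and let $Q:\F_{p^2}\to\F_p$ be the norm. Then
\[
2(u+d,Q(u+d))-(u+2d,Q(u+2d))=(u,Q(u)-2Q(d)).
\]
As $Q$ is onto and vanishes only at $0$, its graph is endpoint complete in $\F_p^3$. The group $\Z_m^3$ has a chain of subgroups with factors of the form $\F_p^3$, so Lemma \ref{ext} gives an endpoint complete set of size $m^2$. Since $m^4>m^3$, some element has two representations. Its $m^3$ translates cover the group.

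(2) Start from the trivial group and apply Lemma \ref{change} repeatedly. The intervals $[12n,14n]$ and $[12(n+1),14(n+1)]$ overlap for $n\ge6$. Hence $\ec(\Z_n)<\infty$ for all $n\in[12^j,14^j]$ and all $j$, and so for all large $n$. (By \cite{CN2}, $n\ge81$ suffices.)

For large $N$, choose an integer $n\in[N/13,N/12]$ and form $\widetilde S$ as above, with $G$ trivial. For $x\in[-4n,-3n]$, both $x$ and $x+N$ lie in $[-4n,10n]$. So $x$ has two representations modulo $N$. Thirteen translates of $[-4n,-3n]$ cover $\Z_N$.
\end{proof}

\subsection{Factorizations into sets with few colours}

Let $\chi(A)$ be the least number of free sets which partition $A$. Clearly $\chi(A\times B)\le\chi(A)\chi(B)$. Put $\chi^*(x)=\max_{v\le x}\chi(\Z_v)$, so that $\chi^*(x)\le x$.

Behrend \cite{Be} constructed $3$-AP free sets of $v^{1-o(1)}$ integers in $[0,v/2)$. Such a set $P$ is free in $\Z_v$, and $\lceil v\ln v/|P|\rceil+1$ random translates of $P$ cover $\Z_v$ with positive probability. Therefore
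\begin{equation}\label{behrend}
\Z_v\text{ has a free subset of size }v^{1-o(1)},\qquad\text{and}\qquad\chi^*(x)=x^{o(1)}.
\end{equation}

\begin{definition}
Let $K$ have odd order. A pair $(A,B)$ of subsets is a \textbf{factorization} of $K$ if $|A||B|=|K|$ and $\lambda A+\mu B=K$ for all integers $\lambda,\mu$ coprime to $|K|$.
\end{definition}

For fixed $\lambda,\mu$, every element of $K$ is then uniquely of the form $\lambda a+\mu b$. Translating $A$ or $B$, exchanging them, and taking direct products all preserve factorizations. For odd $u,v$, the group $\Z_{uv}$ has the factorization
\begin{equation}\label{uv}
\bigl(\{0,1,\dots,u-1\},\ u\Z_{uv}\bigr)
\end{equation}
into sets of sizes $u$ and $v$.

\begin{lemma}\label{step}
Let $(A,B)$ be a factorization of $K$, let $M$ have odd order, and let $\phi:A\to M$. Put $A^\phi=\{(a,\phi(a)):a\in A\}$. Then $(B\times M,A^\phi)$ is a factorization of $K\times M$. If $M$ has a free subset of size $\chi(A)$, then $\phi$ can be chosen so that $A^\phi$ is free.
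\end{lemma}

\begin{proof}
The first claim is immediate. For the second, map the $\chi(A)$ free classes of $A$ to distinct elements of the free subset of $M$.
\end{proof}

\begin{lemma}\label{chain}
Every group $K$ of odd exponent $e$ has a factorization $(A,B)$ with $1\le|B|/|A|\le e$ and $\chi(A),\chi(B)\le\chi^*(e)$. In particular, $|A|,|B|\le\sqrt{e|K|}$.
\end{lemma}

\begin{proof}
We first show that for odd $m$ there is a map $\psi:\Z_m\to\Z_m$ with free graph. By the Chinese remainder theorem we may assume $m=p^k$. In terms of base $p$ digits, put $\psi(\sum x_ip^i)=\sum x_i^2p^i$. Let $y=x+d$ and $z=x+2d$, where $d=\delta p^j$ with $p\nmid\delta$ and $j<k$. The digits of $x,y,z$ below position $j$ agree. In position $j$ they form a progression of difference $\delta$ modulo $p$. Hence
\[
\psi(x)+\psi(z)-2\psi(y)\equiv2\delta^2p^j\not\equiv0\pmod{p^{j+1}}.
\]

Write $K=\Z_{m_1}\times\dots\times\Z_{m_n}$ with $m_1\mid m_2\mid\dots\mid m_n=e$. By induction on $i$, we construct a factorization $(A,B)$ of the product of the first $i$ factors such that $A$ is free, $B=B_0\times\Z_{m_i}$ with $B_0$ free, and $1\le|B|/|A|\le m_i$.

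For $i=1$ take $(\{0\},\Z_{m_1})$. For the inductive step, view $\Z_{m_i}$ as a subgroup of $\Z_{m_{i+1}}$, and define $\phi:B\to\Z_{m_{i+1}}$ by $\phi(b_0,x)=\psi(x)$. By Lemma \ref{step}, $(B^\phi,A\times\Z_{m_{i+1}})$ is a factorization. The set $B^\phi$ is the product of $B_0$ and the graph of $\psi$, so it is free. The new ratio of sizes is $m_{i+1}|A|/|B|\in[1,m_{i+1}]$.
\end{proof}

\section{Constructions in direct products}

\begin{definition}
Let $m\ge3$ be odd. A group $\Gamma$ is an \textbf{$(m,t)$-frame} if
\[
\ec(\Gamma\times K)\le|\Gamma|\cdot\max\{|A_1|,|A_2|\}
\]
whenever $mK=\{0\}$ and $(A_1,A_2)$ is a factorization of $K$ with $\chi(A_1),\chi(A_2)\le t$.
\end{definition}

The following example explains the construction of frames. Suppose that $A_1$ and $A_2$ are free and contain $0$. In $\Z_8\times K$, place $A_1,A_2,-A_1,-A_2$ above $0,1,2,3$, respectively. The resulting set $S$ satisfies $2S-S=\Z_8\times K$. By uniqueness of representation, every $3$-AP in $S$ has its middle term above $0\in K$. So deleting four points makes $S$ free, and it uncovers only $O(|A_1|+|A_2|)$ points. A similar deletion of the origin occurs in the two parabolas of Grace and Voloch \cite{GV}.

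We have to find a substitute for $\Z_8$ in groups of bounded odd exponent, to allow several colours, and to leave no point uncovered.

\subsection{Generic sets and patterns}

Three elements $x,y,z$, not necessarily distinct, are \textbf{aligned} if at least one of $x+y=2z$, $x+z=2y$, $y+z=2x$ holds.

\begin{definition}
A subset $Y$ of a group of odd order is \textbf{generic} if there is an odd $e\ge3$ such that $eY=\{0\}$ and every integer relation $\sum_{y\in Y}c_yy=0$ with $\sum|c_y|\le28$ has all its coefficients divisible by $e$.
\end{definition}

Generic sets are free, and their subsets are generic. The standard basis of $\Z_m^k$ is generic for odd $m\ge3$. So is $\{1,29,\dots,29^{k-1}\}\subset\Z_N$ for odd $N>29^k$.

\begin{lemma}\label{clean}
Let $Y$ be generic in $V$, let $v\in V$, and let $\pi$ be one of the maps $y\mapsto(v+y)/2$ and $y\mapsto2y-v$. Call $y\in Y$ \textbf{clean} if $y\ne v$ and all $y',y''\in Y$ aligned with $\pi(y)$ satisfy $\{y',y''\}=\{y,v\}$. Then all but at most three elements of $Y$ are clean.
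\end{lemma}

\begin{proof}
Suppose that $\pi(y),y',y''$ are aligned. After exchanging $y'$ and $y''$ if necessary, $2\pi(y)$ equals $y'+y''$ or $4y'-2y''$. Hence
\begin{equation}\label{rel}
2v=cy+c'y'+c''y'',
\end{equation}
where $(c,c',c'')$ is one of $(-2,2,2)$, $(-2,8,-4)$, $(4,-1,-1)$, $(4,-4,2)$. In each case $c+c'+c''=2$ and $|c|+|c'|+|c''|\le14$. If $y=v$, then $\pi(y)=y$, so there is such a relation with $y'=y''=y$.

If no relation \eqref{rel} arises, then all elements are clean. Otherwise fix one relation, and let $y$ differ from the at most three elements of $Y$ occurring in it. Consider any relation \eqref{rel} arising from this $y$, and subtract the fixed one. By genericity, the total coefficient of $y$ is divisible by $e$. Since $e$ divides neither $c$ nor $2$, exactly one of $y',y''$ equals $y$. The other one, say $z$, has coefficient $2$ modulo $e$. So $2v=2z$, that is, $z=v$. Thus $y$ is clean.
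\end{proof}

\begin{definition}
Let $m\ge3$ be odd. An \textbf{$m$-pattern} in a group $H$ consists of disjoint classes $T_1,T_2\subseteq H$ and a labelling $\lambda:T_1\cup T_2\to\Z_m^\times$ with the following properties.
\begin{enumerate}[(P1)]
\item Let $g,g'$ lie in one class and $h$ in the other. If $g+g'=2h$, then $\lambda(g')=-\lambda(g)$. If $g'+h=2g$, then $\lambda(g')=2\lambda(g)$.
\item Every $h\in H$ can be written as $h=2h_1-h_2$ with $h_1,h_2$ in different classes.
\end{enumerate}
The pattern is \textbf{robust} if, for all $h\in H$, $h'\in T_1$ and $h''\in T_2$, the representation in (P2) can be chosen so that each of $h',h''$ either equals $h$ or is not aligned with $h_1,h_2$.
\end{definition}

\begin{lemma}\label{pattern}
Let $m\ge3$ be odd.
\begin{enumerate}[\rm(1)]
\item $\Z_8$ has an $m$-pattern.
\item $\Z_m^{8\varphi(m)}$ has an $m$-pattern, where $\varphi$ is Euler's function.
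\item Suppose that $H_0$ has an $m$-pattern and $F$ has odd order. If $|3F|\ge5$ or $3H_0=\{0\}$, then $H_0\times F$ has a robust $m$-pattern.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $T_1=\{0,2\}$ and $T_2=\{1,3\}$, with $\lambda(0)=\lambda(1)=1$ and $\lambda(2)=\lambda(3)=-1$. The only non-constant solutions of $x+z=2y$ in $T_1\cup T_2$ are $0,1,2$ and $1,2,3$ and their reverses, which gives (P1). Also $2T_1-T_2=\{1,3,5,7\}$ and $2T_2-T_1=\{0,2,4,6\}$.

(2) We use two crossing families of lines, in the spirit of the construction on the two axes in \cite[Section 3]{CN1}. Let $Z$ be the standard basis of $V=\Z_m^{4\varphi(m)}$. Label $Z$ so that each element of $\Z_m^\times$ is used four times. Let $W$ consist of those $w\in V$ for which all $z,z'\in Z$ satisfy
\[
z+z'=2w\ \Rightarrow\ \lambda(z')=-\lambda(z),\qquad z'+w=2z\ \Rightarrow\ \lambda(z')=2\lambda(z).
\]
Taking $z=z'=w$ shows that $W\cap Z=\emptyset$. In $V\times V$ put $T_1=W\times Z$ and $T_2=Z\times W$, and give $(w,z)$ and $(z,w)$ the label $\lambda(z)$. Then (P1) holds by the definition of $W$.

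We have $2T_1-T_2=(2W-Z)\times(2Z-W)$. So for (P2) it is enough to find, for each $v\in V$ and each of the two maps $\pi$ of Lemma \ref{clean}, some $z\in Z$ with $\pi(z)\in W$.

If $v\notin Z$, any clean $z$ will do. If $v\in Z$, take a clean $z$ with $\lambda(v)=-\lambda(z)$ when $\pi(z)=(v+z)/2$, and with $\lambda(v)=2\lambda(z)$ when $\pi(z)=2z-v$. The only pair in $Z$ aligned with $\pi(z)$ is $\{z,v\}$, and the condition coming from the equation that defines $\pi(z)$ is met. If $\pi(z),z,v$ satisfy another of the three alignment equations, then $3(z-v)=0$, so $m=3$. In that case all the conditions read $\lambda(v)=-\lambda(z)$, and they are met too.

(3) Use the classes $T_\nu\times F$, labelled through the first coordinate. Properties (P1) and (P2) are inherited. Let $h=2h_1-h_2$ as in (P2). For each $f\in F$, the pair $h_1+f,\ h_2+2f$ is another such representation. An element $g\ne h$ is aligned with this pair only if
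\begin{equation}\label{clash}
g+h_1-2h_2=3f\qquad\text{or}\qquad2g-h_1-h_2=3f.
\end{equation}
So $h'$ and $h''$ together exclude at most four values of $3f$. This settles the case $|3F|\ge5$.

If $3H_0=\{0\}$, either equation in \eqref{clash} forces $g$ and $h$ to have the same $H_0$-coordinate. This holds for at most one of $h',h''$, so at most two values are excluded, and we are done if $|3F|\ge3$. Otherwise $3F=\{0\}$. Then either equation forces $g=h$, so nothing is excluded.
\end{proof}

\subsection{Prescribing values along representations}

\begin{lemma}\label{spread}
Let $V_1,V_2$ be non-empty finite sets and $s=|V_1||V_2|$. Let $L=L_1\times\dots\times L_k$, where the $L_i$ are $D$-redundant groups of odd order, and assume that
\begin{equation}\label{big}
2^{k/D}>s\ln(2s|L|).
\end{equation}
Then there are an endpoint complete set $P\subseteq L$, elements $c_1,\dots,c_D\in L$, and maps $\sigma_\nu:P\to V_\nu$ $(\nu=1,2)$ with the following property. For each $l\in L$ there is an index $j$ such that, whenever $\{\nu,\nu'\}=\{1,2\}$, $x\in V_\nu$ and $x'\in V_{\nu'}$, some $p,p'\in P$ satisfy
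\[
2p-p'=l-c_j,\qquad\sigma_\nu(p)=x,\qquad\sigma_{\nu'}(p')=x'.
\]
\end{lemma}

\begin{proof}
Let $P_i\subseteq L_i$ witness redundancy, and let $R_i$ be the set of elements represented at least twice. Write $L_i=\bigcup_{j=1}^D(R_i+c_{ij})$. Put $P=\prod_iP_i$ and $c_j=(c_{1j},\dots,c_{kj})$.

For each $l$, fix $j$ such that $l_i-c_{ij}\in R_i$ for at least $k/D$ indices $i$. Then $l-c_j$ has at least $2^{k/D}$ representations $2p-p'$. Different representations have different $p$ and different $p'$.

Choose all values of $\sigma_1$ and $\sigma_2$ independently and uniformly at random. For given $l,\nu,x,x'$, the representations succeed independently, each with probability $1/s$. Hence some requirement fails with probability at most $2s|L|\exp(-2^{k/D}/s)<1$.
\end{proof}

\subsection{Frames}

\begin{proposition}\label{frame}
Let $H$ have a robust $m$-pattern, and let $t,D$ be positive integers. For $\nu=1,2$ let $V_\nu=U_\nu\times M_\nu$, where $U_\nu$ and $M_\nu$ are non-trivial groups of odd order which have endpoint complete sets, and $U_\nu$ contains a generic set of size $4D(t+1)|H|$. Let $L$ be as in Lemma \ref{spread}. Then $\Gamma=H\times V_1\times V_2\times L$ is an $(m,t)$-frame.
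\end{proposition}

Fix $K$ and $(A_1,A_2)$ as in the definition of a frame. Since $mK=\{0\}$, the labels of the pattern act on $K$ as multiplications by integers coprime to $|K|$. By translation we may assume $0\in A_1\cap A_2$. Partition $A_\nu$ into free, possibly empty, colour classes $A_{\nu,0},\dots,A_{\nu,t}$ with $A_{\nu,0}=\{0\}$. Take $P$, $c_j$ and $\sigma_\nu$ from Lemma \ref{spread}.

\begin{constr}\label{con}
For $\nu=1,2$, let $I_\nu$ be a set with four indices $\alpha$ for each triple
\[
(h_\alpha,i_\alpha,j_\alpha)\in T_\nu\times\{0,\dots,t\}\times\{1,\dots,D\}.
\]
Assign to these indices distinct points $y_\alpha\in U_\nu\times\{0\}\subseteq V_\nu$ which form a generic set $Y_\nu$.

Let $\{\nu,\nu'\}=\{1,2\}$ and $\beta\in I_{\nu'}$. If $i_\beta\ne0$, put $E_\beta=\emptyset$. If $i_\beta=0$, let $E_\beta$ be the set of all $x\in V_\nu$ such that
\[
(h_\beta,x),\quad(h_\alpha,y_\alpha),\quad(h_{\alpha'},y_{\alpha'})
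\]
are aligned for some $\alpha,\alpha'\in I_\nu$ with $i_\alpha=i_{\alpha'}$. Note that $E_\beta\subseteq U_\nu\times\{0\}$. Choose an endpoint complete set $P_\beta\subseteq V_\nu\times L$ such that
\begin{enumerate}[(a)]
\item $P_\beta$ is disjoint from $E_\beta\times L$, and
\item $(\sigma_\nu(p),p+c_{j_\beta})\in P_\beta$ for every $p\in P$ with $\sigma_\nu(p)\notin E_\beta$.
\end{enumerate}
Finally, let $S\subseteq H\times V_1\times V_2\times L\times K$ be the union of the blocks
\begin{align*}
S_\alpha&=\{(h_\alpha,y_\alpha,x,l,\lambda(h_\alpha)a):(x,l)\in P_\alpha,\ a\in A_{1,i_\alpha}\}\qquad(\alpha\in I_1),\\
S_\beta&=\{(h_\beta,x,y_\beta,l,\lambda(h_\beta)a):(x,l)\in P_\beta,\ a\in A_{2,i_\beta}\}\qquad(\beta\in I_2).
\end{align*}
\end{constr}

\begin{proof}[Proof of Proposition \ref{frame}]
Above each point of $\Gamma$, the set $S$ has at most $\max\{|A_1|,|A_2|\}$ elements. It remains to show that the sets $P_\beta$ exist and that $S$ is endpoint complete. The construction is symmetric in the indices $1$ and $2$.

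\medskip\noindent\emph{The sets $P_\beta$ exist.}
Let $Q\subseteq M_\nu$ be endpoint complete. Some translate of $Q$ misses $0$, because $Q\ne M_\nu$. For each $w\ne0$ there is $q\in Q$ with $q-w\notin Q$, as otherwise $Q$ would contain $q,q-w,q-2w$. So the translate $Q-q+w$ contains $w$ and misses $0$.

Write $\sigma_\nu(p)=(u_p,w_p)\in U_\nu\times M_\nu$, and put $c=c_{j_\beta}$. Fix an endpoint complete subset of $U_\nu$. Above each point $p+c$ of $P+c$, place a translate of it containing $u_p$. By Lemma \ref{ext}, this gives an endpoint complete subset of $U_\nu\times L$.

Above each point of that set, place a translate of $Q$ as follows. At the points $(u_p,p+c)$ with $\sigma_\nu(p)\notin E_\beta$, use a translate which contains $w_p$, and which misses $0$ if $w_p\ne0$. At all other points, use a translate missing $0$. The resulting set is endpoint complete by Lemma \ref{ext}, and it satisfies (b). It satisfies (a) because $E_\beta\subseteq U_\nu\times\{0\}$.

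\medskip\noindent\emph{The set $S$ is free.}
Let $s_1+s_3=2s_2$ in $S$. Suppose first that all three points lie in blocks indexed by $I_1$. As $Y_1$ is free, they lie in the same block $S_\alpha$. As $P_\alpha$ and $A_{1,i_\alpha}$ are free, they coincide. The same argument applies to $I_2$.

Otherwise, by symmetry, the points lie in $S_\alpha,S_{\alpha'},S_\beta$ with $\alpha,\alpha'\in I_1$ and $\beta\in I_2$. Let $a,a'\in A_1$ and $b\in A_2$ be the corresponding elements. We may assume that $s_2$ is the point of $S_\beta$ or the point of $S_\alpha$. By (P1), the $K$-coordinates give, respectively,
\[
\lambda(h_\alpha)(a-a')=2\lambda(h_\beta)b\qquad\text{or}\qquad2\lambda(h_\alpha)(a-a')=\lambda(h_\beta)b.
\]
Since $0\in A_2$, uniqueness of representation in a factorization forces $a=a'$ and $b=0$. Hence $i_\alpha=i_{\alpha'}$ and $i_\beta=0$. But then the $V_1$-coordinate of the point of $S_\beta$ lies in $E_\beta$, contrary to (a).

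\medskip\noindent\emph{Every point lies in $2S-S$.}
Take $g=(h,v_1,v_2,l,\kappa)$. If $v_1=y_{\alpha^*}$ for some $\alpha^*\in I_1$, put $h'=h_{\alpha^*}$. Otherwise let $h'\in T_1$ be arbitrary. Define $\beta^*\in I_2$ and $h''\in T_2$ from $v_2$ in the same way.

Choose $h=2h_1-h_2$ as in the definition of robustness. By symmetry, assume $h_1\in T_1$ and $h_2\in T_2$. Write
\[
\kappa=2\lambda(h_1)a_1-\lambda(h_2)a_2,\qquad a_1\in A_{1,i_1},\quad a_2\in A_{2,i_2},
\]
and let $j$ be the index that Lemma \ref{spread} assigns to $l$.

By Lemma \ref{clean}, one of the four indices $\alpha\in I_1$ belonging to $(h_1,i_1,j)$ has $y_\alpha$ clean for the map $y\mapsto2y-v_1$. Likewise, some $\beta\in I_2$ belonging to $(h_2,i_2,j)$ has $y_\beta$ clean for $y\mapsto(v_2+y)/2$. Put
\[
x_1=2y_\alpha-v_1,\qquad x_2=(v_2+y_\beta)/2.
\]

\emph{Case 1: $x_1\notin E_\beta$ and $x_2\notin E_\alpha$.} Choose $p,p'\in P$ with $2p-p'=l-c_j$, $\sigma_2(p)=x_2$ and $\sigma_1(p')=x_1$. Then
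\[
g=2\bigl(h_1,y_\alpha,x_2,p+c_j,\lambda(h_1)a_1\bigr)-\bigl(h_2,x_1,y_\beta,p'+c_j,\lambda(h_2)a_2\bigr).
\]
By (b), the two points on the right lie in $S_\alpha$ and $S_\beta$.

\emph{Case 2: $x_1\in E_\beta$.} Then $i_2=0$, so $a_2=0$. Since $y_\alpha$ is clean, the index $\alpha^*$ exists, and the two indices witnessing $x_1\in E_\beta$ are $\alpha$ and $\alpha^*$. Thus $i_{\alpha^*}=i_1$, and $h',h_1,h_2$ are aligned. By the choice of $h_1$ and $h_2$, we have $h'=h$.

Now $h,h_1\in T_1$ and $h+h_2=2h_1$, so (P1) gives $\lambda(h)=2\lambda(h_1)$. Therefore $\kappa=\lambda(h)a_1$, and $S_{\alpha^*}$ contains $\{(h,v_1)\}\times P_{\alpha^*}\times\{\kappa\}$. As $(v_2,l)\in2P_{\alpha^*}-P_{\alpha^*}$, we get $g\in2S_{\alpha^*}-S_{\alpha^*}$.

\emph{Case 3: $x_2\in E_\alpha$.} In the same way $a_1=0$, the index $\beta^*$ exists, $i_{\beta^*}=i_2$, and $h''=h$. Now $h,h_2\in T_2$ and $h+h_2=2h_1$, so (P1) gives $\lambda(h)=-\lambda(h_2)$. Therefore $\kappa=\lambda(h)a_2$. As $(v_1,l)\in2P_{\beta^*}-P_{\beta^*}$, we get $g\in2S_{\beta^*}-S_{\beta^*}$.
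\end{proof}

\begin{corollary}\label{frames}
\begin{enumerate}[\rm(1)]
\item For every odd $m\ge3$ and every group $F$ of odd order, there is a $k$ such that $F\times\Z_m^k$ is an $(m,m)$-frame.
\item Let $t\ge1$, and let $w_1,w_2,\dots$ be primes with $w_1>5$ and $w_{j+1}>w_j^2$. There is an integer $N$, coprime to every $w_j$, such that $\Z_N$ is an $(m,t)$-frame for every odd $m\ge3$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Lemma \ref{pattern}, $H=\Z_m^{8\varphi(m)}\times(F\times\Z_m^2)$ has a robust $m$-pattern. Indeed, either $m=3$ or $|3\Z_m^2|\ge9$. Take $t=m$, $D=m^3$ and $M_\nu=\Z_m^3$. Let $U_\nu$ be a sufficiently high power of $\Z_m^3$. Finally, let $L$ be a power of $\Z_m^3$ so high that \eqref{big} holds. By Lemmas \ref{ext} and \ref{red}, Proposition \ref{frame} applies.

(2) The group $H=\Z_8\times\Z_5$ has a robust $m$-pattern for every odd $m\ge3$. Take $D=13$. Let $U_1,U_2,M_1,M_2$ be cyclic of distinct, sufficiently large prime orders outside the sequence $(w_j)$. Let the orders of the cyclic groups $L_1,\dots,L_k$ be the first $k$ larger primes outside this sequence.

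The sequence has $O(\ln\ln x)$ terms up to $x$, so $\ln|L|=O(k\ln k)$. Hence \eqref{big} holds for large $k$, and Proposition \ref{frame} applies by Lemma \ref{red}. The groups chosen have pairwise coprime orders and do not depend on $m$. Their product is the required cyclic group.
\end{proof}

\section{Complete $3$-AP free sets in abelian groups}

\subsection{Groups of bounded exponent}

\begin{proposition}\label{bounded}
For every odd $m$ and every group $F$ of odd order, there are constants $C$ and $n_0$ such that $\ec(F\times G)\le C\sqrt{|G|}$ whenever $mG=\{0\}$ and $|G|\ge n_0$.
\end{proposition}

\begin{proof}
We use induction on $m$, for all $F$ simultaneously. For $m=1$ the statement is vacuous with $n_0=2$. Let $m\ge3$, and take $k$ from Corollary \ref{frames}(1). By the invariant factor decomposition, $G=\Z_m^s\times G'$, where $s\ge0$ and the exponent $m'$ of $G'$ is a proper divisor of $m$.

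If $s<k$, apply the induction hypothesis to $m'$, $F\times\Z_m^s$ and $G'$. There are only finitely many pairs $(m',s)$, and $|G'|\ge|G|/m^k$.

If $s\ge k$, then $F\times G=(F\times\Z_m^k)\times K$ with $mK=\{0\}$. Lemma \ref{chain} and the frame property give
\[
\ec(F\times G)\le|F|m^k\sqrt{m|K|}\le|F|m^{k+1}\sqrt{|G|}.\qedhere
\]
\end{proof}

\subsection{Groups of large exponent}

Here Lemma \ref{chain} gives neither balanced sizes nor boundedly many colours. We repair both by changing the orders of at most two cyclic factors.

\begin{proposition}\label{large}
There are absolute constants $C$ and $m_0$ such that $\ec(G)\le C\sqrt{|G|}$ for every group $G$ of odd exponent $m\ge m_0$.
\end{proposition}

\begin{proof}
We first fix some absolute constants. By \eqref{behrend}, there is a prime $w_1>5$ such that for every integer $x\ge w_1$ we have $\chi^*(x)\le x^{1/12}$, and $\Z_x$ has a free subset of size at least $\sqrt x$. Choose primes $w_{j+1}\in(w_j^2,w_j^3]$ for $j\ge1$. By induction, $w_1\cdots w_j\le w_j^2$. Take $N$ from Corollary \ref{frames}(2) with $t=w_1$.

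Write $G=\Z_m\times G_1$, where $m$ is large in terms of these constants.

\medskip\noindent\emph{Step 1: balancing the sizes.}
We find a group $K_0$ of odd order and a factorization $(A_0,B_0)$ of it such that
\begin{equation}\label{bal}
\ec(G)\le4\ec(\Z_m\times K_0),\qquad|A_0|,|B_0|\le400\sqrt{|G_1|},\qquad\chi(A_0),\chi(B_0)\le\chi^*(m)^2.
\end{equation}
Let $e\le m$ be the exponent of $G_1$. If $e<10^5$, take $K_0=G_1$ and use Lemma \ref{chain}.

Otherwise write $G_1=\Z_e\times G_2$. Let $(A',B')$ be the factorization of $G_2$ from Lemma \ref{chain}, and put $\tau=|B'|/|A'|\in[1,e]$. Let $u$ be the largest odd integer not exceeding $\sqrt{e/\tau}$, so that $u>\frac13\sqrt{e/\tau}$. The interval $[e/(14u),e/(12u)]$ has length at least $\sqrt e/84>2$. So it contains an odd integer $v$, and $v<\sqrt{e\tau}$.

Put $K_0=\Z_{uv}\times G_2$. Using \eqref{uv}, let $A_0$ be the product of $A'$ with the set of size $v$, and let $B_0$ be the product of $B'$ with the set of size $u$. Both have size at most $\sqrt{e|A'||B'|}=\sqrt{|G_1|}$. Since $12uv\le e\le14uv$, Lemma \ref{change} completes the proof of \eqref{bal}.

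\medskip\noindent\emph{Step 2: replacing $\Z_m$.}
Let $r$ be maximal with $w_r\le m^{1/10}$. Then $w_r>m^{1/30}$. Put
\[
W'=w_rw_{r-2}\cdots,\qquad W''=w_{r-1}w_{r-3}\cdots,
\]
so that $W'W''=w_1\cdots w_r\le m^{1/5}$. Choose a prime $p\in[\sqrt m/W',2\sqrt m/W']$, and put $x=m/(NW'W''p)$. Then
\[
\frac{m^{3/10}}{2N}\le x\le\frac{\sqrt m}{W''}.
\]
By the prime number theorem there is a prime $q\in[x/14,x/12]$. For large $m$, both $p$ and $q$ exceed $\max\{N,w_r\}$. The number $n=NW'W''pq$ satisfies $12n\le m\le14n$, and
\[
\Z_n\times K_0\cong\Z_N\times K,\qquad\text{where}\qquad K=K_0\times\Z_{pq}\times\Z_{w_r}\times\dots\times\Z_{w_1}.
\]
By \eqref{bal} and Lemma \ref{change}, $\ec(G)\le16\ec(\Z_N\times K)$.

\medskip\noindent\emph{Step 3: reducing the number of colours.}
Use \eqref{uv} to extend $(A_0,B_0)$ to a factorization $(A,B)$ of $K_0\times\Z_{pq}$ with $|A|=q|A_0|$ and $|B|=p|B_0|$. By \eqref{behrend}, for large $m$,
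\[
\chi(A),\chi(B)\le\chi^*(m)^3\le m^{1/360}\le w_r^{1/12}.
\]
We now adjoin $\Z_{w_r},\dots,\Z_{w_1}$ in this order. Just before $\Z_{w_j}$ is adjoined, the current pair will satisfy
\begin{equation}\label{inv}
\chi(A)\le w_j^{1/2},\qquad\chi(B)\le w_j^{1/12}.
\end{equation}
This holds for $j=r$. Given \eqref{inv}, Lemma \ref{step} replaces $(A,B)$ by $(B\times\Z_{w_j},A^\phi)$, where $A^\phi$ is free and $\chi(B\times\Z_{w_j})\le w_j^{1/6}$. For $j>1$ we have $w_j^{1/6}\le w_{j-1}^{1/2}$, so \eqref{inv} holds for $j-1$.

We end with a factorization of $K$ whose two sets need at most $w_1$ colours each. Their sizes are $pW'|B_0|$ and $qW''|A_0|$. As $pW'\le2\sqrt m$ and $qW''\le\sqrt m$, both sizes are at most $800\sqrt{|G|}$. Since $\Z_N$ is a $(|K|,w_1)$-frame, we conclude that
\[
\ec(G)\le16\cdot800\,N\sqrt{|G|}.\qedhere
\]
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
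The lower bounds are \eqref{lower}. Groups of exponent at least $m_0$ are covered by Proposition \ref{large}. For each of the finitely many smaller odd exponents, apply Proposition \ref{bounded} with $F$ trivial. This proves Theorem \ref{main2}.

It also proves Theorem \ref{main1} for $|G|\ge n_0$. For $|G|<n_0$ we have $a(\AP,G)\le|G|\le\sqrt{n_0}\sqrt{|G|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Two distinct points lie in at most $2+2^r$ three term progressions. So a complete $3$-AP free set $S$ satisfies $|G|\le|S|+(2+2^r)\binom{|S|}2\le2^{r+1}|S|^2$, which is the lower bound.

For the upper bound, choose a subgroup $G_0$ with $2G_0=\{0\}$ such that
\[
\overline G=G/G_0\cong\Z_{4^{k_1}}\times\dots\times\Z_{4^{k_r}}\times G',
\]
where $k_i\ge0$ and $|G'|$ is odd. Let $S$ be the preimage in $G$ of an endpoint complete subset of $\overline G$. A $3$-AP in $S$ would lie in one coset of $G_0$, which is impossible. Also $2S-S=G$. Hence $a(\AP,G)\le|G_0|\ec(\overline G)$.

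The set $\{0,1\}$ is endpoint complete in $\Z_4$, so $\ec(\Z_{4^k})\le2^k$ by Lemma \ref{ext}. Take $C$ and $n_0$ from Theorem \ref{main2}, and put $m_1=14\max\{n_0,12\}$.

If $|G'|\ge n_0$, then Lemma \ref{ext} gives $\ec(\overline G)\le C|\overline G|^{1/2}$. If some $4^{k_i}\ge m_1$, choose an odd integer $n\in[4^{k_i}/14,4^{k_i}/12]$. Then $n\ge n_0$. Replacing $\Z_{4^{k_i}}$ by $\Z_n$ through Lemma \ref{change} leads to the previous case, so $\ec(\overline G)\le4C|\overline G|^{1/2}$. Since $|G_0|\le2^r$, in both cases
\begin{equation}\label{even}
a(\AP,G)\le4C\cdot2^{r/2}\sqrt{|G|}.
\end{equation}
In the remaining case $|G|\le n_0(2m_1)^r$, and $a(\AP,G)\le|G|\le\sqrt{n_0(2m_1)^r}\sqrt{|G|}$.
\end{proof}

\section{Concluding remarks and open problems}

Theorems \ref{main1} and \ref{main2} show that the counting bounds \eqref{lower} have the right order of magnitude, uniformly over groups of odd order. They do not determine the best constants. In particular, they do not address the bound $a((2,-1),\Z_m)<\sqrt{1.5\,m}$ proposed in \cite{CN1} for large $m$.

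\begin{problem}
Determine $\limsup a(\AP,G)/\sqrt{|G|}$ and $\limsup a((2,-1),G)/\sqrt{|G|}$ as $|G|\to\infty$ through abelian groups of odd order.
\end{problem}

For groups of even order, we proved \eqref{even} whenever the exponent or the odd part of the order exceeds an absolute constant. The groups $\Z_2^r$ show that a bound of this form for all groups would be best possible up to the constant.

\begin{problem}
Does $a(\AP,G)=O\bigl(2^{r/2}\sqrt{|G|}\bigr)$ hold for every finite abelian group $G$ of $2$-rank $r$?
\end{problem}

\end{document}
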